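\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Hierarchy of Green's functions and quantized response in strongly correlated fermionic systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Green's functions are needed to fix the Hall conductance of a gapped lattice system with $k$-body interaction. The order $n(k)$ of the functions required satisfies $k/75<n(k)\le k$, and $n(k)=k$ for $k\le 3$. In particular, for every $n$ we construct two nearest-neighbour insulators with unique ground states and opposite nonzero Hall conductances, whose one-particle, two-particle, \dots, $n$-particle Green's functions coincide exactly at all frequencies and momenta. Thus no functional of Green's functions of bounded order can replace the momentum-space invariant $N_3$ in all strongly correlated insulators. The one-particle function is insufficient already for two-body interaction. In 3+1 dimensions the construction gives systems with Fermi points whose Green's functions agree to any prescribed order, while the coefficients of their chiral anomalies are opposite.
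\end{abstract}

\tableofcontents

\section{Introduction}

Topology is one of the few tools that remain available when the interaction between fermions is strong. In the programme reviewed by Volovik \cite{Volovik}, the topological quantum numbers are extracted from the one-particle Green's function ${\cal G}(p_0,{\bf p})$. For a gapped 2+1 system the central formula equates the Hall conductance, in units of $e^2/h$, with
\begin{equation}
N_3=\frac{e_{\mu\nu\lambda}}{24\pi^2}\,{\bf tr}\int d^2p\,dp_0~
{\cal G}\partial_{p_\mu}{\cal G}^{-1}\,
{\cal G}\partial_{p_\nu}{\cal G}^{-1}\,
{\cal G}\partial_{p_\lambda}{\cal G}^{-1}~,
\label{N3}
\end{equation}
see Refs.~\cite{Ishikawa,VolovikYakovenko}. Related invariants give the spin Hall conductance and, in 3+1 dimensions, the chiral anomaly.

The equality $\sigma_{xy}=N_3$ holds for free fermions, and weak interaction does not change $\sigma_{xy}$ \cite{GMP}. At strong coupling the equality can fail, because $N_3$ responds to zeroes of ${\cal G}$ as well as to its poles \cite{Gurarie}. Failures of such invariants have been found in fractional Hall states \cite{GurarieEssin,Markov} and in Mott insulators \cite{He,Zhao,Bollmann}, and $\sigma_{xy}-N_3$ has been related to the violation of Luttinger's theorem \cite{Peralta,Blason}. These results concern particular invariants. They leave open whether a better functional of ${\cal G}$ exists, or whether multiparticle Green's functions repair the situation, as was recently suggested in Ref.~\cite{Pangburn}.

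Here we answer both questions. Let $n(k)$ be the smallest $n$ such that the Green's functions of at most $n$ particles determine $\sigma_{xy}$ for all insulators with $k$-body interaction. Our main result is
\begin{equation}
\frac{k}{75}<n(k)\le k\quad\mbox{for all }k~,\qquad n(2)=2~,\qquad n(3)=3~.
\label{Main}
\end{equation}
The upper bound follows from known theorems (Sec.~\ref{Upper}). The lower bounds are new. We construct: (i) two insulators with three-body interaction, $\sigma_{xy}=\pm2$, and identical one- and two-particle functions (Sec.~\ref{ThreeBody}); (ii) for each value of $N_3$, a single function ${\cal G}$ which is compatible with every integer $\sigma_{xy}$ (Sec.~\ref{AllValues}); (iii) two insulators with two-body interaction, $\sigma_{xy}=\pm1$, and identical ${\cal G}$ (Secs.~\ref{TwoBody} and \ref{Gap}); (iv) for every $n$, two insulators with $75n$-body interaction and opposite nonzero $\sigma_{xy}$, whose functions agree up to $n$ particles (Sec.~\ref{AllOrders}); (v) the analogue of (iv) for Fermi points (Sec.~\ref{FermiPoints}). All the insulators have unique ground states on the torus, and all the coincidences are exact.

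The idea that a local unitary transformation can conceal a phase is familiar in quantum information theory. The closest result is that of Ref.~\cite{Schuster}, where recognition of phases with discrete on-site symmetry is shown to be hard under a cryptographic assumption. A continuous symmetry presents a further obstacle: no error-correcting code can conceal the charge \cite{EastinKnill}. The correlators of the charge density are among the Green's functions, and no charge-conserving on-site transformation alters them. We cancel their chiral part by combining layers of composite fermions with different charges.

\section{Green's functions and Hall conductance.}

\subsection{Insulators with $k$-body interaction}

We consider an $L\times L$ periodic lattice with a fixed finite number of orbitals per site. Each electron operator $c_i$, $i=({\bf r},\alpha)$, carries unit charge. The Hamiltonian is translation invariant, has finite range, conserves the particle number, and includes the chemical potential. It is $k$-body if it is a polynomial of degree at most $2k$ in the fields $c^\#=c,c^\dagger$. We call it an insulator if for all large $L$ it has a unique ground state $\Omega$ in Fock space, with a gap bounded below independently of $L$.

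Two systems with the same orbitals {\it agree to order $n$} if the functions
\begin{equation}
\langle\Omega|\,c^\#_{i_1}(t_1)\cdots c^\#_{i_m}(t_m)\,|\Omega\rangle~,\qquad m\le 2n~,
\label{Wightman}
\end{equation}
coincide for all indices, all complex times and all large $L$. Their time-ordered, retarded and imaginary-frequency functions of up to $n$ particles then coincide too. Thus $n(k)$ is the smallest $n$ for which agreement to order $n$ of two $k$-body insulators implies equality of their Hall conductances.

Fluxes $\theta_x,\theta_y$ through the torus are introduced in the usual way: a term which carries $q$ electrons across a seam acquires the phase $e^{iq\theta}$. We use two published theorems. First, the Kubo conductance of an insulator, which is $2\pi$ times the adiabatic curvature at zero flux, differs from an integer by an amount which vanishes as $L\to\infty$. The error depends only on the gap and on the local parameters of the Hamiltonian \cite{HM,BBDF}. This integer is our $\sigma_{xy}$. Second, if the gap remains uniformly open at all fluxes, $\sigma_{xy}$ is the Chern number of the ground state over the torus of fluxes \cite{NTW,BBDF}. This will be the case in all our 2+1 examples.

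\subsection{The $k$-particle functions are sufficient}
\label{Upper}

Let the $k$-body insulators $H$ and $H'$ agree to order $k$. Then $H$ has the same expectation value in $\Omega'$ as in $\Omega$. By uniqueness the two ground states coincide; this is Rosina's argument \cite{Rosina}. The Hamiltonians $(1-s)H+sH'$ have this same ground state, and their gap is at least the smaller of the two gaps. The Kubo conductance is continuous in $s$ and stays close to an integer, so $\sigma_{xy}=\sigma_{xy}'$. Hence $n(k)\le k$.

\subsection{A layer whose chirality is invisible on two orbitals}
\label{Layer}

We start from the lattice Dirac Hamiltonian \cite{QWZ}
\begin{equation}
h_0({\bf p})=\sigma^a g_a({\bf p})~,\qquad
{\bf g}=(\sin p_x,\ \sin p_y,\ 1-\cos p_x-\cos p_y)~.
\label{h0}
\end{equation}
Here ${\bf g}^2=1+2(1-\cos p_x)(1-\cos p_y)\ge1$. We choose the orientation so that $h_0$ has $\sigma_{xy}=N_3=1$. With a second set of Pauli matrices $\check\tau^a$, put
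\begin{equation}
h({\bf p})=g_1\,\sigma^1\otimes\check\tau^1+g_2\,\sigma^2\otimes1+g_3\,\sigma^3\otimes\check\tau^1~.
\label{h}
\end{equation}
The blocks $\check\tau^1=\pm1$ are $h_0$ and $\sigma^2h_0\sigma^2$, so $h$ has $\sigma_{xy}=2$. Its complex conjugate in ${\bf r}$-space, $\bar h$, has $\sigma_{xy}=-2$.

For a real function $\Phi$ one has $\Phi(h({\bf p}))=\Phi_0({\bf p})+\Phi_1({\bf p})h({\bf p})$, where $\Phi_0$ and $\Phi_1$ are real and even in ${\bf p}$. The unit matrix and the three matrices in Eq.(\ref{h}) have their nonzero entries in disjoint positions. Each of these entries is real or imaginary, and each $g_a$ is even or odd. Therefore the ${\bf r}$-space element $\Phi(h)_{ij}$ is either real or imaginary, according to the orbital indices $\alpha,\beta$ of $i,j$ alone:
\begin{equation}
\Phi(\bar h)_{ij}=\eta_{\alpha\beta}\,\Phi(h)_{ij}~,\qquad
\eta_{\alpha\beta}=\eta_{\beta\alpha}=\pm1~,\quad \eta_{\alpha\alpha}=1~.
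\label{eta}
\end{equation}
By linearity this holds for complex $\Phi$, and so for all Wick contractions at any times. Wick's theorem now gives the following.

\medskip\noindent
{\it Two-orbital property. A correlator of the free layer which involves only two orbitals $i,j$, with an even number of fields on each, is the same for $h$ and $\bar h$. So is a correlator which involves only one orbital.}
\medskip

\noindent
Indeed, every Wick pairing contains an even number of contractions between $i$ and $j$, so the signs $\eta$ cancel.

\section{Three-body and two-body interactions.}

\subsection{Opposite conductances with the same two-particle function}
\label{ThreeBody}

Attach to each orbital $c_i$ two more orbitals $a_i,b_i$, and let $Z_i=1-2a_i^\dagger a_i$, $\nu_i=c_i^\dagger c_i$. Consider the three-body Hamiltonian
\begin{equation}
H[h]=\sum_{ij}h_{ij}\,Z_iZ_j\,c_i^\dagger c_j-\sum_i(1-2\nu_i)(a_i^\dagger b_i+b_i^\dagger a_i)~.
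\label{H3}
\end{equation}
Dressing of a fermion by an Ising spin is the mechanism of the orthogonal metal \cite{NMS}, and was applied to Chern insulators in Ref.~\cite{Zhong}. The new ingredient here is the two-orbital property.

The on-site unitary $\prod_i(-1)^{\nu_i a_i^\dagger a_i}$ transforms Eq.(\ref{H3}) into the free layer $h$ plus decoupled dimers $-(a^\dagger b+b^\dagger a)$. It does so at all fluxes. Thus $H[h]$ and $H[\bar h]$ have gap at least 1 and $\sigma_{xy}=\pm2$. The same unitary transforms the electron fields into
\begin{equation}
c_iZ_i~,\qquad a_i(1-2\nu_i)~,\qquad b_i~.
\end{equation}
Each Green's function is therefore a correlator of the layer times a product of dimer correlators.

A function vanishes if some triple $(c_i,a_i,b_i)$ carries exactly one field, since $\langle Z_i\rangle=\langle a_i\rangle=\langle b_i\rangle=0$. A nonzero function of at most four fields thus involves either one triple, or two triples with two fields on each. In the second case the parity of each dimer requires an even number of $a,b$ fields on each triple, and hence an even number of $c$ fields. The two-orbital property applies in both cases. So $H[h]$ and $H[\bar h]$ agree to order 2, and $n(3)=3$.

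\subsection{One Green's function for all Hall conductances}
\label{AllValues}

For any layer in Eq.(\ref{H3}), the one-particle function is confined to single triples, and it depends on the layer only through the diagonal elements $\Phi(h)_{ii}$. Take the layer
\begin{equation}
h_0(l_1p_x,p_y)\oplus h_0(l_2p_x,p_y)
\end{equation}
with nonzero integers $l_1,l_2$. Its conductance $l_1+l_2$ can be any integer. For $L\to\infty$ its diagonal elements are integrals over the Brillouin zone, which do not depend on $l_1,l_2$. All these systems therefore have one and the same ${\cal G}(z)$ in the thermodynamic limit, and it is independent of ${\bf p}$.

By the spectral representation ${\cal G}(z)$ is invertible for ${\rm Im}\,z\ne0$, and is a strictly decreasing Hermitian matrix for $-1<z<1$. It is thus invertible on the line $z=\mu+ip_0$ for all but finitely many $\mu$ in $(-1,1)$. Choose such a chemical potential, which leaves the ground state unchanged. Then Eq.(\ref{N3}) is well defined and gives zero. To obtain $N_3=N\neq0$, add the undressed layer $h_0(Np_x,p_y)$. So for every $N$ there is a single ${\cal G}$ with $N_3=N$ which occurs with every integer $\sigma_{xy}$.

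\subsection{Two-body interaction with diagonal Green's function}
\label{TwoBody}

To reduce the interaction to a two-body one we place the Ising spins on the bonds, in the spirit of perturbative gadgets \cite{KKR}. We use the layer $h_0$, in which each orbital $i$ belongs to eight bonds $e=\{i,j\}$. Select one of them, $e(i)$, in a translation invariant way.

Give each bond four new orbitals, located at one of its end sites, and let $N_e$ be their total occupation. Regard their one-particle space as two spins, one for each end of the bond. Let $X_{ei}$, $Z_{ei}$ and $B_e$ be the bilinear operators whose matrices are, respectively, $\sigma^1$ on the spin of $i$, $\sigma^3$ on that spin, and $\sigma^1\otimes\sigma^1$. The Hamiltonian is
\begin{align}
H={}&\sum_i (h_0)_{ii}\,\nu_i+\sum_{e=\{i,j\}}\left[(h_0)_{ij}c_i^\dagger c_j+{\rm h.c.}\right]B_e
+\sum_iK_i+\Lambda\sum_e(N_e-1)^2,
\label{H2}\\
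K_i={}&-J\sum_{\substack{e<e'\\ e,e'\ni i}}X_{ei}X_{e'i}
-J\lambda\Big[(1-2\nu_i)Z_{e(i)i}+\sum_{\substack{e\ni i\\ e\ne e(i)}}Z_{ei}\Big]~.
\end{align}
All terms are at most quartic. In Sec.~\ref{Gap} we show that $H$ is an insulator with $\sigma_{xy}=1$, if one first takes $\lambda>0$ small, then $J$ large, and then $\Lambda$ large. Its complex conjugate $\bar H$ in the occupation basis then has $\sigma_{xy}=-1$.

The Hamiltonian conserves every $N_e$. For each $i$ it also has a $Z_2$ symmetry, which changes the sign of $c_i$ and of all the bond orbitals in which the spin of $i$ points down. The unique ground state is an eigenstate of these symmetries, and no two orbitals carry the same set of quantum numbers. Hence the spectral measure of ${\cal G}$ is diagonal in $({\bf r},\alpha)$. Its diagonal elements are positive, so complex conjugation leaves it unchanged. Thus $H$ and $\bar H$ agree to order 1, and $n(2)=2$.

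\subsection{Gap of the two-body model}
\label{Gap}

All estimates in this subsection are uniform in $L$ and in the fluxes, which enter only through $h_0$. Consider first the sector with all $N_e=1$. There $X_{ei},Z_{ei}$ are Pauli operators and $B_e=X_{ei}X_{ej}$. We regard the eight spins of $i$ as sitting at the site of $i$.

The unitary $\prod_i(X_{e(i)i})^{\nu_i}$ removes the factor $1-2\nu_i$ from $K_i$. It replaces $B_e$ by $w_{ei}w_{ej}$, where $w_{ei}=X_{ei}X_{e(i)i}$. Now $K_i$ is an Ising cluster in a transverse field. By the Perron--Frobenius theorem it has a unique ground state $\psi$, and at fixed $\lambda$ its gap is proportional to $J$. Comparison with the trial state in which all $X=1$ gives
\begin{equation}
\sum_{e<e'}\langle\psi|1-X_{ei}X_{e'i}|\psi\rangle\le8\lambda~,
\qquad\mbox{so that}\qquad \|(w_{ei}-1)\psi\|\le4\sqrt\lambda~.
\end{equation}
Let $P_i$ project on $\psi$, and put $\tilde w=P+(1-P)w(1-P)$. Then $\|w-\tilde w\|\le8\sqrt\lambda$. Write $H=H_0+V$, where $H_0$ contains $\tilde w$ in place of $w$. The local terms $V_{\bf r}$ of $V$ have norm $O(\sqrt\lambda)$, independently of $J$.

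The operator $H_0$ commutes with all $P_i$. Its hopping terms differ from those of the free layer only on bonds which touch an excited cluster, and only by a bounded amount. So for large $J$
\begin{equation}
H_0-E_0\ \ge\ (H_{\rm free}-E_{\rm free})+\sum_i(1-P_i)~,
\label{Comparison}
\end{equation}
where $E_0$ is the energy of the product of the free ground state and the states $\psi$. Hence $H_0$ has $\sigma_{xy}=1$. We must show that $H(s)=H_0+sV$ stays gapped for $0\le s\le1$, with a threshold for $\lambda$ that does not depend on $J$. We follow the method of Ref.~\cite{BravyiHastings} and the doubling of Ref.~\cite{HastingsFree}.

For this argument only, add to $H(s)$ a decoupled free layer $-h_0$. Let $P_+$ be the projector on the positive spectrum of $h_0$, whose kernel decays exponentially. Let $R$ be the second quantization of $\exp(\frac{i\pi}2P_+\otimes\sigma^1)$, where $\sigma^1$ exchanges the two layers. It maps the ground state of $H(0)$ to a product state $\Psi$, with the first layer full and the second empty. Since $|{\bf g}|\ge1$, Eq.(\ref{Comparison}) gives
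\begin{equation}
R\,(H(0)-E(0))\,R^\dagger\ge\sum_{\bf r}Q_{\bf r}~,
\end{equation}
where $Q_{\bf r}$ projects on the states of the site ${\bf r}$ orthogonal to its state in $\Psi$.

Suppose that the gap is at least $1/2$ on $[0,s]$. Take a real even Schwartz function $\chi(t)$ with unit integral, whose Fourier transform vanishes outside $(-1/2,1/2)$. Put
\begin{equation}
{\cal F}_s(O)=\int dt\,\chi(t)\,e^{iH(s)t}Oe^{-iH(s)t}~.
\end{equation}
The ground state of $H(s)$ is an eigenvector of every ${\cal F}_s(O)$. The spectral flow \cite{Flow} is a unitary $U(s)$ which transports the ground state and satisfies $\partial_s(U^\dagger HU)=U^\dagger{\cal F}_s(V)U$. Consequently
\begin{equation}
RU^\dagger H(s)UR^\dagger=RH(0)R^\dagger+\sum_{\bf r}Y_{\bf r}~,\qquad
Y_{\bf r}=\int_0^sds'\,RU^\dagger{\cal F}_{s'}(V_{\bf r})UR^\dagger~.
\end{equation}
After subtracting constants we have $Y_{\bf r}\Psi=0$.

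The maps ${\cal F}_s$, $U$ and $R$ spread a local operator with tails which decay faster than any power. The constants depend only on $\chi$ and on the Lieb--Robinson bounds \cite{Flow}. These bounds do not involve on-site terms, which are removed by the interaction picture, and so they do not involve $J$. Thus $Y_{\bf r}$ is approximated within the square of radius $\ell$ around ${\bf r}$ with error at most $C\sqrt\lambda\,(1+\ell)^{-4}$.

Let $Y_{\bf r}^{(\ell)}$ be the partial expectation of $Y_{\bf r}$ in $\Psi$ over the sites outside this square, and let $Y^{(-1)}_{\bf r}=0$. The difference $Y_{\bf r}^{(\ell)}-Y_{\bf r}^{(\ell-1)}$ is Hermitian, is supported in the square, and annihilates $\Psi$. It is therefore bounded below by minus its norm times the sum of $Q_{{\bf r}'}$ over the square. Summing over $\ell$ and ${\bf r}$ gives
\begin{equation}
RU^\dagger(H(s)-E(s))UR^\dagger\ge(1-C'\sqrt\lambda)\sum_{\bf r}Q_{\bf r}~.
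\end{equation}
If $C'\sqrt\lambda\le1/4$, a gap of at least $1/2$ on $[0,s]$ implies a gap of at least $3/4$. By continuity the gap is at least $3/4$ on the whole of $[0,1]$. The Chern number of $H$ is then that of $H_0$.

Finally consider a sector in which $b$ bonds have $N_e\ne1$. Apart from the $\Lambda$-term, the terms involving these bonds have total norm at most $C''b$, with $C''$ independent of $\Lambda$. The remaining terms act exactly as in the sector with all $N_e=1$. The energy thus exceeds the ground state energy of that sector by at least $(\Lambda-2C'')b$. The choice $\Lambda\ge2C''+1$ completes the proof.

\section{Green's functions of arbitrary order.}
\label{AllOrders}

Fix $n$ and put $m=2n$. In this section we prove the following.

\medskip\noindent
{\it There are two nearest-neighbour insulators with $75n$-body interaction which agree to order $n$ and have opposite nonzero Hall conductances.}
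\medskip

\noindent
This gives $n(k)>k/75$. The construction rests on a difference in scaling. A layer of fermions of charge $q$ contributes to $\sigma_{xy}$ with the weight $q^2$. After a suitable averaging over orbitals, it contributes to the chiral part of the Green's functions only with the weights $q^3,\dots,q^m$.

\subsection{Stack of layers with different charges}

Take the $m-1$ odd charges $q=2m+1,2m+3,\dots,4m-3$. The Vandermonde matrix $(q^j)$, $2\le j\le m$, is invertible over the rationals. Hence there are integers $M_q$ with
\begin{equation}
\sum_qM_q\,q^2=\Sigma>0~,\qquad \sum_qM_q\,q^j=0\quad(3\le j\le m)~.
\label{Moments}
\end{equation}
The stack $(+)$ contains $|M_q|$ layers of charge $q$. Their hopping matrix is $h$ of Eq.(\ref{h}) if $M_q>0$, and $\bar h$ if $M_q<0$. In the stack $(-)$ the roles of $h$ and $\bar h$ are interchanged. We let $i$ run over sites, layers and the four orbitals of a layer, and denote the two hopping matrices by $h^\pm_{ij}$.

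A layer of charge $q$ feels the fluxes $(q\theta_x,q\theta_y)$, which cover the torus of fluxes $q^2$ times. The stacks therefore have
\begin{equation}
\sigma_{xy}=\pm2\Sigma~.
\label{StackSigma}
\end{equation}

\subsection{Composite fermions made of electrons}
\label{Composite}

Each fermion of charge $q$ must now be built from electrons, in such a way that it continues to hop freely after a few electrons have been added or removed.

We call a row of $M=4m+1$ orbitals a {\it module}. Its occupation states are binary strings $b$, with $|b|$ electrons. Let $\delta(b)$ be the Hamming distance from $b$ to the nearest string of the form $1^t0^{M-t}$. Then
\begin{equation}
\#\{b:\ |b|=N,\ \delta(b)\le j\}=\binom Mj\qquad\mbox{for } j\le N\le M-j~.
\label{Count}
\end{equation}
To see this, let $s_t$ be the number of ones minus the number of zeros among the first $t$ symbols. The distance from $b$ to $1^t0^{M-t}$ is $N-s_t$. So $\delta(b)\le j$ means that the path $s_t$ reaches the level $N-j$, which is not below either end of the path. Reflection after the first visit to this level maps these paths bijectively onto all paths ending at $M-2j$. (This is the count behind the symmetric chain decomposition \cite{GK}.)

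For $\nu=0,1$ define the $\nu$-{\it depth} of a string as
\begin{equation}
d_\nu(b)=\max\big(\delta(b),\ \big||b|-2m-\nu\big|\big)~.
\end{equation}
One field changes $d_\nu$ by at most 1, and $d_\nu$ vanishes only on the string $b^\nu=1^{2m+\nu}0^{2m+1-\nu}$. The right side of Eq.(\ref{Count}) does not depend on $N$. Hence there is a bijection $\beta$ from $\{d_0\le m\}$ to $\{d_1\le m\}$ with
\begin{equation}
|\beta(b)|=|b|+1~,\qquad d_1(\beta(b))=d_0(b)~.
\end{equation}
Let $S=\sum_b|\beta(b)\rangle\langle b|$. It is an odd operator of the module, which adds one electron.

To an orbital $i$ of a layer of charge $q$ we assign a {\it composite} of $q$ identical modules. A string of the composite has {\it type} $\nu$ if the sum of the $\nu$-depths of its modules is at most $m$. At least $q-m>q/2$ of its modules are then in the state $b^\nu$, so no string has both types. With $\Pi_i$ the projector on type 0, put
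\begin{equation}
F_i^\dagger=S_1S_2\cdots S_q\,\Pi_i~.
\end{equation}
This operator adds $q$ electrons and maps type 0 onto type 1. It is odd, since $q$ is odd. It is a canonical fermion on the strings which have a type, and it vanishes together with $F_i$ on the others.

Let $D_i$ be the diagonal operator equal to the total $\nu$-depth on strings of type $\nu$, and to 1 on strings without a type. It commutes with all $F_j$. The stacks are realized by
\begin{equation}
H^\pm_{\rm st}=\sum_{ij}h^\pm_{ij}F_i^\dagger F_j+\sum_iD_i~.
\label{Hst}
\end{equation}
The set of composites without a type is conserved. Deleting these composites from the hopping matrix cannot lower its ground state energy, by the variational principle, and each of them costs $D_i=1$. Thus at all fluxes the ground state is the Slater determinant of the fermions $F_i$ with all depths zero, the gap is at least 1, and Eq.(\ref{StackSigma}) holds.

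To compute the Green's functions, introduce auxiliary free fermions $f_i$, with $\nu_i=f_i^\dagger f_i$. For $b$ of type 0 in every composite, identify
\begin{equation}
F^\dagger_{i_1}\cdots F^\dagger_{i_l}|b\rangle\ \longleftrightarrow\ f^\dagger_{i_1}\cdots f^\dagger_{i_l}|b\rangle~.
\end{equation}
Then Eq.(\ref{Hst}) becomes $\sum h^\pm_{ij}f_i^\dagger f_j$ plus the sum of $d_0$ over all modules. The fermions $f$ and the individual modules are now decoupled.

Let $c^\#$ belong to the module $u$ of the composite $i$. On strings of type 0 with total depth less than $m$ one has $c^\#F_i^\dagger=F_i^\dagger\,S_u^\dagger c^\#S_u$. There is no sign, because $q-1$ is even. The electron field therefore becomes
\begin{equation}
c^\#\ \longrightarrow\ (1-\nu_i)\,c^\#-\nu_i\,S_u^\dagger c^\#S_u~.
\label{Field}
\end{equation}
Each field raises the depth by at most 1, and the time evolution conserves it. So Eq.(\ref{Field}) may be used for every field in Eq.(\ref{Wightman}). Expanding in the $\nu_i$ we obtain
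\begin{equation}
\Big\langle\prod_jc_j^\#(t_j)\Big\rangle_\pm=\sum_{I}\gamma_I\,\Big\langle\prod_{j\in I}\nu_{i_j}(t_j)\Big\rangle_\pm~.
\label{Reduction}
\end{equation}
Here $I$ runs over subsets of the fields, $i_j$ is the composite of the $j$-th field, and all products keep the original order. The coefficients $\gamma_I$ are correlators of identical independent modules. They are the same for both stacks, and they do not change when the modules are relabelled.

\subsection{Cancellation of the chiral part}
\label{Cancellation}

Number the modules of a site by $u=1,\dots,A$, in the same way for both stacks. We claim that {\it Eq.(\ref{Reduction}), averaged over independent permutations of the module labels at each site, is the same for the two stacks.}

Since the $\gamma_I$ are invariant, it suffices to average a correlator of densities. The average is proportional to a sum over at most $m$ module labels, where labels at the same site must be distinct. Write this restriction as a product of factors $1-\delta_{uu'}$ and expand it. This gives a linear combination of unrestricted sums $T$ over $r\le m$ labels. In each $T$ the density factors are divided into $r$ groups, each group having a fixed site and one label.

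A sum over a label is a sum over the layers $l$ and their four orbitals, with the weight $q_l$, because the $q_l$ modules of a composite share one $\nu_i$. For $B\subset\{1,\dots,r\}$ let $v_h(B)$ be the correlator, in a single layer $h$, of the factors belonging to the groups in $B$, summed over the orbital of each group. Introduce commuting variables $z_1,\dots,z_r$ with $z_j^2=0$, and put $z^B=\prod_{j\in B}z_j$. Define
\begin{equation}
{\cal Z}_h(z)=\sum_Bv_h(B)\,z^B~,\qquad \ln{\cal Z}_h(z)=\sum_{B\ne\emptyset}\kappa_h(B)\,z^B~.
\end{equation}
Densities in different layers commute and are uncorrelated. Hence $T$ is the coefficient of $z_1\cdots z_r$ in ${\cal Z}_\pm=\prod_l{\cal Z}_{h_l}(q_lz)$, where $h_l$ is the hopping matrix of the layer $l$ in the given stack. But
\begin{equation}
\ln{\cal Z}_+-\ln{\cal Z}_-=\sum_{B\ne\emptyset}\Big(\sum_qM_q\,q^{|B|}\Big)\big[\kappa_h(B)-\kappa_{\bar h}(B)\big]z^B=0~.
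\label{Cancel}
\end{equation}
For $|B|\le2$ the square bracket vanishes by the two-orbital property of Sec.~\ref{Layer}, since $\kappa(B)$ is a polynomial in the $v(B')$ with $B'\subset B$. For $3\le|B|\le m$ the sum over $q$ vanishes by Eq.(\ref{Moments}). This proves the claim.

\subsection{Hidden permutation of the modules}
\label{Register}

We now make the system perform this average itself. To each site we add a {\it register} of electrons, which stores a permutation $\rho$ of the $A$ modules in a form that $m$ fields cannot read.

For a prime $Q>4m+1$, the polynomial quantum code \cite{Codes} is a $Q$-dimensional subspace of $({\mathbb C}^Q)^{\otimes(4m+1)}$ of distance $2m+1$. This means that every operator acting on at most $2m$ factors becomes a scalar when projected on the code. Take $Q>A!$ as well, and choose a subspace ${\cal C}$ of the code with an orthonormal basis $|\rho\rangle$. Realize each factor ${\mathbb C}^Q$ by one electron in $Q$ orbitals. A product of at most $2m$ fields either changes the electron number of some factor, or acts on at most $2m$ factors. In both cases its projection on ${\cal C}$ is a scalar.

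Let ${\cal C}_j$ be spanned by the vectors $X\psi$, where $\psi\in{\cal C}$ and $X$ is a product of at most $j$ fields. For $j\le m$ the scalar products factorize, $\langle X\psi|X'\psi'\rangle=(X,X')\langle\psi|\psi'\rangle$. Thus ${\cal C}_m$ is the tensor product of ${\cal C}$ with another space \cite{KL}. Every operator $O$ on ${\cal C}$ extends to ${\cal C}_m$ by
\begin{equation}
\hat O\,X\psi=X\,O\psi~,
\end{equation}
and we set $\hat O=0$ on the orthogonal complement. The extension respects products and adjoints. It conserves the electron number, preserves every ${\cal C}_j$, and commutes with any field acting on ${\cal C}_{m-1}$.

Let $E_\rho$ be the extension of $|\rho\rangle\langle\rho|$, and $L_\tau$ the extension of the map $|\rho\rangle\mapsto|\tau\rho\rangle$. With $P_{\cal C}$ the projector on ${\cal C}$, the Hamiltonian of the register is
\begin{equation}
H_{\rm reg}=1-P_{\cal C}+\sum_{\rm transpositions\ \tau}(1-L_\tau)~.
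\end{equation}
Its unique ground state is the uniform superposition of all $|\rho\rangle$.

Let $\Gamma(\rho)$ permute the modules of a site, $\Gamma(\rho)c_u\Gamma(\rho)^\dagger=c_{\rho u}$; the index within the module is suppressed. Define
\begin{equation}
{\cal U}=\prod_{\bf r}\Big[\sum_\rho E_\rho\Gamma(\rho)+1-\sum_\rho E_\rho\Big]_{\bf r}~,\qquad
H^\pm={\cal U}\Big(H^\pm_{\rm st}+\sum_{\bf r}H_{{\rm reg},{\bf r}}\Big){\cal U}^\dagger~.
\label{Hfinal}
\end{equation}
The unitary ${\cal U}$ is on-site and conserves the charge of every site. So $H^\pm$ are nearest-neighbour insulators, gapped at all fluxes, with $\sigma_{xy}=\pm2\Sigma$.

To compute Eq.(\ref{Wightman}) for $H^\pm$ we transfer ${\cal U}$ to the fields. Each field acts on a state in which all registers lie in ${\cal C}_{m-1}$. There the register fields are unchanged by ${\cal U}$, while
\begin{equation}
{\cal U}^\dagger c^\#_u\,{\cal U}=\sum_\rho E_\rho\,c^\#_{\rho^{-1}u}~.
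\end{equation}
Any Green's function of at most $m$ fields, of either kind, is therefore
\begin{equation}
\sum_{\{\rho_j\}}{\cal R}(\{\rho_j\})\,\Big\langle\prod_jc^\#_{{\bf r}_j,\,\rho_j^{-1}u_j}(t_j)\Big\rangle_\pm~,
\label{Full}
\end{equation}
where $j$ runs over the module fields. The weight ${\cal R}$ is, up to a fixed Fermi sign, the correlator in the decoupled registers of the register fields and of the projectors $E_{\rho_j}(t_j)$ at the sites ${\bf r}_j$. It is the same for both stacks.

The extension of the right multiplication $|\rho\rangle\mapsto|\rho\rho'\rangle$ fixes the ground state of the register. It commutes with $H_{\rm reg}$ and with the register fields acting on ${\cal C}_{m-1}$, and it transforms $E_\rho$ into $E_{\rho\rho'}$. Hence ${\cal R}$ is invariant under $\rho_j\to\rho_j\rho'_{{\bf r}_j}$, for any choice of one permutation $\rho'_{\bf r}$ per site. The last factor in Eq.(\ref{Full}) may thus be replaced by its average over relabellings of the modules at each site. By Sec.~\ref{Cancellation} this average is the same for both stacks. So $H^+$ and $H^-$ agree to order $n$.

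\subsection{Reduction to $75n$-body interaction}
\label{Truncation}

The terms of $H^\pm$ are polynomials of very high degree. We lower the degree by changing them only on states which the Green's functions never reach.

Fix a reference string on some set of orbitals, and let ${\cal D}$ count the orbitals of this set whose occupation differs from it. Let $R\ge2$, and let $T$ be a Hermitian charge-conserving term which changes ${\cal D}$ by at most $R$. {\it Then there is a charge-conserving $T'\ge T$ which equals $T$ on states with ${\cal D}\le R$, and has degree at most $3R$ in the fields of these orbitals.}

Indeed, normal-order $T$ in these fields with respect to the reference string. A monomial which creates $a$ deviations and annihilates $a'$ deviations can occur only if $|a-a'|\le R$. Let $T_>$ collect the monomials with both $a,a'>R$. It is Hermitian, conserves charge, and vanishes on states with ${\cal D}\le R$. The operator
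\begin{equation}
T'=T-T_>+\|T_>\|\binom{\cal D}{R+1}
\label{Trunc}
\end{equation}
has the stated properties, because the binomial coefficient vanishes for ${\cal D}\le R$, is at least 1 otherwise, and has degree $2R+2$. The degree in the fields of other orbitals is not increased.

Suppose that the Hamiltonian has an invariant subspace on which ${\cal D}\le R$ for every term, and which contains the ground state and all the intermediate states of Eq.(\ref{Wightman}). The replacement $T\to T'$ does not change the Hamiltonian on this subspace and can only raise it elsewhere. So it preserves the ground state and the Green's functions to order $n$, and it does not reduce the gap. A flux conjugates a two-site term by a function of the charge of one site, which commutes with ${\cal D}$. Hence the ground state at all fluxes, and with it $\sigma_{xy}$, is preserved too.

We apply this twice. First we apply it to $H^\pm_{\rm st}$, before forming Eq.(\ref{Hfinal}), with the reference string $b^0$ in every module. The invariant subspace is the one in which all composites have a type. A string of $\nu$-depth $j$ is within distance $j$ of some $1^t0^{M-t}$ with $|t-2m-\nu|\le2j$, and so within distance $3j+1$ of $b^0$. A composite with a type thus has at most $3m+q\le7m$ deviations. Each term involves at most two composites, and is either diagonal or supported on strings with a type. So we may take $R=14m$, which gives degree at most $42m$.

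Conjugation by ${\cal U}$ does not raise the degree of these terms in the module fields. It leaves $P_{\cal C}$ unchanged, and it turns $L_\tau$ into $L_\tau\Gamma(\tau)$. The operator $\Gamma(\tau)$ acts on two modules and has degree at most $4M\le42m$.

Next we apply Eq.(\ref{Trunc}) to the one or two registers in each term of $H^\pm$, with the empty reference string. Every term conserves the electron number of each register, and in the relevant states this number is at most $5m+1$. So $R=10m+2$ suffices. The total degree is then at most
\begin{equation}
42m+30m+6\le75m=150n~.
\end{equation}
The interaction is thus $75n$-body, which completes the proof of Eq.(\ref{Main}).

One may multiply all $M_q$ by an integer, and add the same decoupled free layers to both systems. In this way any two integers which are congruent modulo $4\Sigma$ occur as Hall conductances of insulators that agree to order $n$.

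\section{Fermi points and chiral anomaly.}
\label{FermiPoints}

In a 3+1 system with Fermi points, the anomalous production of momentum is proportional to ${\bf B}\cdot{\bf E}$, with the coefficient \cite{Volovik}
\begin{equation}
{\bf K}=\sum_a{\bf P}_a\,C_a\,e_a^2~.
\label{Anomaly}
\end{equation}
Here ${\bf P}_a$, $C_a$ and $e_a$ are the momentum, the chirality and the charge of the $a$-th Weyl fermion. On a lattice ${\bf K}$ is defined modulo reciprocal lattice vectors. Like $\sigma_{xy}$, it is quadratic in the charges.

On the cubic lattice, replace $g_3$ in Eq.(\ref{h}) by
\begin{equation}
g_3=2+\cos p_F-\cos p_x-\cos p_y-\cos p_z~,
\end{equation}
with $p_F/\pi$ irrational. Then $h$ has two Weyl fermions of one chirality at $p_F\hat{\bf z}$, and two of the opposite chirality at $-p_F\hat{\bf z}$. In $\bar h$ the chiralities are reversed. The momenta of a finite torus avoid the Fermi points, so the ground state is unique.

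The derivation of Eq.(\ref{eta}) used only the parity of the $g_a$. The comparison of Green's functions in Sec.~\ref{AllOrders} used neither the dimension nor the gap of $h$. We thus obtain two systems with $75n$-body interaction which agree to order $n$. Below an energy which does not depend on $L$, their excitations are exactly those of the free composite fermions. With a suitable sign convention, Eq.(\ref{Anomaly}) gives
\begin{equation}
{\bf K}=\pm4\Sigma\,p_F\,\hat{\bf z}~.
\end{equation}
These two values differ modulo the reciprocal lattice, since $p_F/\pi$ is irrational. So Green's functions of bounded order do not determine the anomaly either.

\section{Conclusion}

The order of the Green's functions needed to fix the Hall conductance is proportional to the number of particles that take part in the interaction. For two-body interaction the two-particle function is sufficient and the one-particle function is not. For three-body interaction the three-particle function is needed. No fixed order serves for all local Hamiltonians. This does not conflict with the Kubo formula, because the current of a $k$-body Hamiltonian is in general itself a $k$-body operator. Any general formula for $\sigma_{xy}$ in terms of Green's functions of bounded order must therefore use further information about the Hamiltonian. For $\sigma_{xy}=N_3$ it is enough to know that there is a gapped path to free fermions along which ${\cal G}$ stays invertible.

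Our examples are designed models, and the number of orbitals per site grows rapidly with $n$. The two-body model contains correlated hopping, so it does not decide whether ${\cal G}$ determines $\sigma_{xy}$ for purely density-density interaction. We have not optimized the constant 75, and we do not know whether $n(k)=k$ for all $k$.

\end{document}
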